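\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{THEOREM}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Aa}{\mathcal{A}}
\renewcommand\rho\varrho

\begin{document}

\title[A Short Proof of the Lieb-Thirring Inequality with Point Interactions]
{A Short Proof of the Lieb-Thirring Inequality for Particles with Point
Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Frank and Seiringer proved a Lieb-Thirring inequality for a model of
  fermions with point interactions, defined by a weighted Dirichlet
  form. We give a short, self-contained proof of their theorem, with an
  explicit constant. The weight is a sum of terms involving at most four
  particles each, and for each term the problem reduces to free fermions.
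\end{abstract}

\maketitle

\section{Introduction}

Zero-range interactions of infinite scattering length are a standard
idealization of the forces in a cold Fermi gas. One rigorous many-body
model of such interactions, due to Albeverio, H\o egh-Krohn and Streit
\cite{AHS}, encodes them in a singular weight $g^2$ multiplying the
kinetic energy density. Frank and Seiringer \cite{FS} showed that the
energy of fermions in this model controls the integral of the density to
the power $\frac 53$, just as the kinetic energy of free fermions does by
the inequality of Lieb and Thirring \cite{LT1,LT2}. Moser and Seiringer
\cite{MS} later showed that the model has the free energy density of the
ideal gas.

The proof in \cite{FS} builds on the local method of Dyson and Lenard
\cite{DL} and of Lundholm and Solovej \cite{LuSo}. It has three parts: a
local exclusion principle, obtained from a weighted Poincar\'e inequality
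and a maximal function estimate; a bound on the gradient of the square
root of the density; and a decomposition of space into a tree of cubes.
The last part of this method has since been simplified by Lundholm, Nam
and Portmann \cite{LNP} and by Nam \cite{Nam}. Their covering arguments
take the local estimates as input, and we know of no earlier proof of the
theorem of \cite{FS} that avoids those estimates.

Our proof needs none of the three parts. Written with an external
potential, the Lieb-Thirring inequality is \emph{linear in the weight}, so
we may expand the square $g^2$ and treat each term separately. A single
term involves at most four particles. Once these are frozen, all the others
are free fermions. The four particles themselves are handled by moving them
together, which leaves the term unchanged. In both cases the weight is a
constant, and the inequality for free particles applies.

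The individual devices are known. The expansion of $g^2$ and the joint
translation of particles appear in the proof of the gradient bound
\cite[Prop.~2]{FS}, where antisymmetry plays no role. Freezing a variable
and applying the Lieb-Thirring inequality to the others is a standard way
of estimating pair potentials; see, e.g., \cite[Lemma~3.4]{FLS}. What we add
is the observation that the Pauli principle, too, can be used term by
term, and that this gives the whole theorem. So that nothing has to be
quoted, we also prove the inequality for free particles, by the method of
Rumin \cite{Ru}.

\section{Model and Main Result}

We use the notation of \cite{FS}. For $N\geq 2$ and
$X=(x_1,\dots,x_N)\in\R^{3N}$ put
\begin{equation}\label{def:g}
g(X)=\sum_{1\leq i<j\leq N}\frac 1{|x_i-x_j|}\,.
\end{equation}
The energy and the norm of a wave function $f$ are given by
\begin{equation}
Q(f)=\sum_{i=1}^N\int_{\R^{3N}} g^2\,|\nabla_i f|^2\,dX\,,\qquad
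\|f\|^2=\int_{\R^{3N}} g^2\,|f|^2\,dX\,.
\end{equation}
The space $H^1(\R^{3N},g^2dX)$ consists of the functions for which both
are finite, derivatives being taken in the sense of distributions. It is
contained in $H^1_{\rm loc}(\R^{3N})$, because $g$ has a positive lower bound
on every bounded set. Unweighted $L^2$ norms are written $\|\cdot\|_2$.

Call a function of $n$ variables in $\R^3$ \emph{$q$-antisymmetric} if the
variables can be split into $q$ groups, possibly empty, such that the
function changes sign whenever two variables of the same group are
exchanged. This describes fermions with $q$ spin states. Let $\Aa_q^N$ be
the set of $q$-antisymmetric functions in $L^2(\R^{3N},g^2dX)$. The density
$\rho_f$ is the sum of the $N$ one-particle marginals of $g^2|f|^2$, that
is,
\begin{equation}\label{def:rho}
\int_{\R^3}V(x)\rho_f(x)\,dx=\sum_{i=1}^N\int_{\R^{3N}} g^2\,V(x_i)\,|f|^2\,dX
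\end{equation}
for all measurable $V\geq 0$. Finally, we fix the constants
\begin{equation}\label{def:KL}
L=\frac{2^{5/2}}{15\pi^2}\,,\qquad
K=\frac 35\Big(\frac 2{5L}\Big)^{2/3}=2.87\ldots
\end{equation}

\begin{Theorem}\label{thm1}
Let $N\geq 2$ and $q\geq 1$. Every $f\in H^1(\R^{3N},g^2dX)\cap\Aa_q^N$
with $\|f\|=1$ satisfies
\begin{equation}\label{main}
Q(f)\geq\frac K{(q+256)^{2/3}}\int_{\R^3}\rho_f(x)^{5/3}\,dx
\geq\frac 1{15\,q^{2/3}}\int_{\R^3}\rho_f(x)^{5/3}\,dx\,.
\end{equation}
\end{Theorem}

This is Theorem~1 of \cite{FS}, with the value $C=\frac 1{15}$ for the
constant there.

\begin{remark}
The value of $L$ enters only through Proposition~\ref{prop:free} below. That
proposition also holds with the best constant in the Lieb-Thirring bound on
the sum of the negative eigenvalues of $-\Delta-V$, and the corresponding
$K$ is the best constant in the kinetic energy inequality for free fermions
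\cite{LT2}. Thus the interaction costs at most a change of $q$ into
$q+256$.
\end{remark}

\begin{remark}
The proof uses nothing about the singularity of $g$. For
$f\in H^1_{\rm loc}(\R^{3N})$, it gives (\ref{main}) with the same constants
when $1/|x|$ in (\ref{def:g}) is replaced by any measurable function
$\varphi:\R^3\to[0,\infty)$. This includes the case
$\varphi(x)=1/|x|-1/a$ of scattering length $a<0$ mentioned in \cite{FS}.
\end{remark}

The proof is organized as follows. Section~\ref{sec:free} contains the
classical inequality for free fermions (Prop.~\ref{prop:free}). In
Section~\ref{sec:few} we carry it over to weights that involve only a few
particles (Prop.~\ref{prop:few}). In Section~\ref{sec:final} we add up
these bounds and obtain Theorem~\ref{thm1}.

\section{Free Fermions}\label{sec:free}

Up to the value of $L$, the following is the inequality of Lieb and
Thirring \cite{LT1,LT2}.

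\begin{prop}\label{prop:free}
Let $n\geq 1$, let $\psi\in H^1(\R^{3n})$ be $q$-antisymmetric, and let
$0\leq V\in L^{5/2}(\R^3)$. Then
\begin{equation}\label{free}
\sum_{i=1}^n\int_{\R^{3n}}V(x_i)|\psi|^2\,dX
\leq\sum_{i=1}^n\|\nabla_i\psi\|_2^2+Lq\,\|\psi\|_2^2\int_{\R^3}V^{5/2}\,.
\end{equation}
\end{prop}

Antisymmetry is used through the usual form of the Pauli principle. We
abbreviate $d\hat X_i=\prod_{j\neq i}dx_j$.

\begin{Lemma}\label{lem:pauli}
For $q$-antisymmetric $\psi\in L^2(\R^{3n})$ and $u\in L^2(\R^3)$,
\begin{equation}\label{pauli}
\sum_{i=1}^n\int\Big|\int_{\R^3}\overline{u(x_i)}\,\psi(X)\,dx_i\Big|^2
d\hat X_i\leq q\,\|u\|_2^2\,\|\psi\|_2^2\,.
\end{equation}
\end{Lemma}

\begin{proof}
We may take $\|u\|_2=1$. The left side is then $\sum_i\|P_i\psi\|_2^2$,
where $P_i$ is the orthogonal projection onto $u$ in the variable $x_i$. If
$i\neq j$ belong to the same group $B$, then $P_iP_j\psi$ is both symmetric
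and antisymmetric in $x_i,x_j$, and so it vanishes. Hence the functions
$P_i\psi$, $i\in B$, are mutually orthogonal, and
$\sum_{i\in B}\|P_i\psi\|_2^2\leq\|\psi\|_2^2$ by Bessel's inequality. Now
sum over the $q$ groups.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:free}]
Following \cite{Ru}, we separate low from high momenta. For $E>0$, let
$\psi_i^E$ be obtained by restricting the Fourier transform of $\psi$ to
the set $|p_i|^2\leq E$. Plancherel's theorem gives
\begin{equation}\label{high}
\int_0^\infty\|\psi-\psi_i^E\|_2^2\,dE=\|\nabla_i\psi\|_2^2\,.
\end{equation}
Moreover, $\psi_i^E$ is the convolution of $\psi$, in the variable $x_i$,
with the real function $k_E(x)=(2\pi)^{-3}\int_{|p|^2\leq E}e^{ip\cdot x}dp$,
and $\|k_E\|_2^2=E^{3/2}/(6\pi^2)$. Lemma~\ref{lem:pauli} with
$u=k_E(x-\cdot\,)$ therefore shows that, for $x\in\R^3$,
\begin{equation}\label{low}
\sum_{i=1}^n\int|\psi_i^E|^2\Big|_{x_i=x}\,d\hat X_i
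\leq\frac{qE^{3/2}}{6\pi^2}\,\|\psi\|_2^2\,.
\end{equation}
Since $\frac 12|\psi|^2\leq|\psi-\psi_i^E|^2+|\psi_i^E|^2$, we have pointwise
\begin{equation}
V(x_i)|\psi|^2=\int_0^{2V(x_i)}\tfrac 12|\psi|^2\,dE
\leq\int_0^\infty|\psi-\psi_i^E|^2\,dE+\int_0^{2V(x_i)}|\psi_i^E|^2\,dE\,.
\end{equation}
Integrate over $X$ and sum over $i$. By (\ref{high}), the first term on the
right gives the kinetic energy. By (\ref{low}), the second gives at most
\begin{equation}
\frac{q\,\|\psi\|_2^2}{6\pi^2}\int_{\R^3}\int_0^{2V(x)}E^{3/2}\,dE\,dx
=Lq\,\|\psi\|_2^2\int_{\R^3}V^{5/2}\,. \qedhere
\end{equation}
\end{proof}

\section{Few-Body Weights}\label{sec:few}

We now insert a translation invariant weight that depends on only $m$ of
the particles. Integrals without a specified domain are over
$X\in\R^{3N}$.

\begin{prop}\label{prop:few}
Let $S\subset\{1,\dots,N\}$ have $m\geq 1$ elements, and let $w\geq 0$ be a
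measurable function of the differences $x_i-x_j$ with $i,j\in S$. Let
$f\in H^1_{\rm loc}(\R^{3N})$ be $q$-antisymmetric, with
$\int w\,(|f|^2+|\nabla f|^2)<\infty$. Then, for $0\leq V\in L^{5/2}(\R^3)$,
\begin{equation}\label{few}
\sum_{i=1}^N\int w\,V(x_i)|f|^2\leq\sum_{i=1}^N\int w\,|\nabla_i f|^2
+L\,(q+m^4)\int_{\R^3}V^{5/2}\int w\,|f|^2\,.
\end{equation}
\end{prop}

\begin{proof}
We shall twice choose linear coordinates $X\leftrightarrow(y,z)$ such that
$w$ depends only on $z$. By Fubini's theorem, $y\mapsto f(y,z)$ is then in
$H^1$ for almost every $z$ with $w(z)>0$. We can thus apply
Proposition~\ref{prop:free} in the variable $y$, multiply by $w(z)$, and
integrate over $z$. Put
\begin{equation}
I=L\int_{\R^3}V^{5/2}\int w\,|f|^2\,.
\end{equation}

For the particles outside $S$ (if there are any), take
$y=(x_i)_{i\notin S}$ and $z=(x_i)_{i\in S}$. For fixed $z$, the function
$f$ is still $q$-antisymmetric in $y$. Hence
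\begin{equation}\label{out}
\sum_{i\notin S}\int w\,V(x_i)|f|^2
\leq\sum_{i\notin S}\int w\,|\nabla_i f|^2+q\,I\,.
\end{equation}

For a particle $i\in S$, take $y=x_i$, and let $z$ consist of the
differences $x_j-x_i$ for $j\in S\setminus\{i\}$ and the positions $x_j$
for $j\notin S$. This change of variables preserves Lebesgue measure.
Varying $y$ translates all particles in $S$ together, so $w$ does not depend
on $y$, and
\begin{equation}
|\nabla_y f|^2=\Big|\sum_{j\in S}\nabla_j f\Big|^2
\leq m\sum_{j\in S}|\nabla_j f|^2\,.
\end{equation}
Proposition~\ref{prop:free}, with $n=q=1$ and with $m^2V$ in place of $V$,
yields
\begin{equation}
m^2\int w\,V(x_i)|f|^2\leq m\sum_{j\in S}\int w\,|\nabla_j f|^2+m^5 I\,.
\end{equation}
Summing over the $m$ choices of $i$ and dividing by $m^2$, we get
\begin{equation}\label{in}
\sum_{i\in S}\int w\,V(x_i)|f|^2
\leq\sum_{i\in S}\int w\,|\nabla_i f|^2+m^4 I\,.
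\end{equation}
The sum of (\ref{out}) and (\ref{in}) is (\ref{few}).
\end{proof}

\section{Proof of Theorem~\ref{thm1}}\label{sec:final}

Expand the square of (\ref{def:g}):
\begin{equation}\label{expand}
g(X)^2=\sum_{i<j}\,\sum_{k<l}\frac 1{|x_i-x_j|\,|x_k-x_l|}\,.
\end{equation}
Each summand $w$ satisfies $0\leq w\leq g^2$, and Proposition~\ref{prop:few}
applies to it with $S=\{i,j\}\cup\{k,l\}$. Here $m\leq 4$, so $m^4\leq 256$.
We add the resulting inequalities, which are linear in $w$. By
(\ref{def:rho}) and $\|f\|=1$, this gives
\begin{equation}\label{dual}
\int_{\R^3}V\rho_f\leq Q(f)+L\,(q+256)\int_{\R^3}V^{5/2}
\end{equation}
for all $0\leq V\in L^{5/2}(\R^3)$.

It remains to choose $V$. For $M>0$ let
\begin{equation}
V=\min\big\{c\,\rho_f^{2/3},\,M\big\}\,,\qquad
c=\Big(\frac 2{5L\,(q+256)}\Big)^{2/3}\,.
\end{equation}
Then $L\,(q+256)V^{5/2}\leq\frac 25V\rho_f$ and
$\int_{\R^3}V\rho_f\leq MN<\infty$. So $V$ is admissible in (\ref{dual}), and
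we obtain $Q(f)\geq\frac 35\int_{\R^3}V\rho_f$. As $M\to\infty$, monotone
convergence gives
\begin{equation}
Q(f)\geq\frac 35\,c\int_{\R^3}\rho_f^{5/3}
=\frac K{(q+256)^{2/3}}\int_{\R^3}\rho_f^{5/3}\,.
\end{equation}
The second inequality in (\ref{main}) follows from $q+256\leq 257q$ and
$257^{-2/3}K=0.071\ldots>\frac 1{15}$. \qed

\end{document}
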